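\documentclass[leqno,a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\Td}{\mathbb T^d}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\Linf}{L^\infty}
\newcommand{\dt}{\partial_t}
\newcommand{\e}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{A short proof of the quasi-neutral limit for the Euler-Poisson and Euler-Monge-Amp\`ere systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Loeper proved that the pressureless Euler-Poisson and Euler-Monge-Amp\`ere systems converge, with rates in Sobolev norms, to the incompressible Euler equations. We derive both results from one energy estimate, performed directly on the velocity and the density. The proof needs neither the div-curl decomposition nor the regularity theory of the Monge-Amp\`ere equation. It also constructs the solutions, and is the same for every dimension $d\ge2$ and every real Sobolev exponent $s>d/2+1$.
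\end{abstract}

\section{Introduction}

A cold electron fluid of density $\rho$ and velocity $v$, moving through a fixed uniform background of ions, obeys
\begin{align*}
&\dt\rho+\dv(\rho v)=0,\qquad \dt v+v\cdot\nabla v=\e^{-1}\nabla\phi,\\
&\e\Delta\phi=\rho-1 &&\text{(Poisson coupling)},\\
&\det(I+\e D^2\phi)=\rho &&\text{(Monge-Amp\`ere coupling)}.
\end{align*}
The two couplings give the systems $(EP_\e)$ and $(EMA_\e)$. Loeper \cite{Lo} showed that, as $\e\to0$, both converge to the incompressible Euler system
\[
(E)\qquad \dt\bar v+\bar v\cdot\nabla\bar v=\nabla p,\qquad \dv\bar v=0.
\]
Our purpose is to give a simpler proof of this fact.

\paragraph*{Physical and geometric interpretation}
In $(EP_\e)$ the parameter is the Debye length. In $(EMA_\e)$ it measures the softness of a spring that pulls the fluid towards the nearest volume preserving configuration \cite{Br3,BL}. In either case a departure from $\rho=1$ triggers oscillations of frequency $1/\e$, and one must show that they are not amplified.

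\paragraph*{Related results concerning singular perturbations}\mbox{}

- Uniform Sobolev estimates for systems with a large skew-symmetric term go back to Klainerman and Majda \cite{KM}. Peng and Wang \cite{PW} justify the quasi-neutral limit of Euler-Poisson with pressure by asymptotic expansions and symmetric hyperbolic estimates.

- The modulated energy method gives convergence at the $L^2$ level for the kinetic versions of the two systems \cite{Br2,Ma,BL}.

- Plasma oscillations act as isometries on the pair formed by the velocity and the electric field. This is used in \cite{Ma}, and in $H^s$ by Ju, Li and Li \cite{JLL} for the Navier-Stokes-Poisson system. Our norm is theirs for this pair, written in terms of the density.

- The proof in \cite{Lo} estimates the curl, the divergence and the density, with different vorticity equations for $d=2$ and $d=3$. It then rebuilds the velocity, using conservation of momentum for its mean. The Monge-Amp\`ere equation is linearized there by means of Caffarelli's regularity theorem, $W^{2,p}$ and Schauder estimates, an induction on the number of derivatives, and the continuity method. That argument has recently been adapted in \cite[\S3.4.2]{BEH}. We know of no other proof of the Sobolev rates for $(EMA_\e)$.

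\paragraph*{Results}
We prove the two main theorems of \cite{Lo}, numbered 2.1 and 3.3 there and \ref{thep} and \ref{thema} here. They were stated for $d=2,3$ and integers $s\ge[d/2]+2$. We allow $d\geq2$ and real $s>d/2+1$, with the same hypotheses otherwise, and we reach the endpoint of the time interval. Two observations shorten the proof.

First, the singular term is already skew-symmetric in the variables $(v,(\rho-1)/\e)$, provided $H^s\times H^{s-1}$ is given the right norm. The system then has the same structure as $(E)$, and the usual existence proof for $(E)$, applied to the error, yields the solution and the rate together.

Second, in the quasi-neutral regime $\rho-1$ is small in the very algebra $H^{s-1}$ in which it is estimated. The Monge-Amp\`ere equation can therefore be solved by a contraction. The finer result \cite[Theorem 3.4]{Lo}, which assumes smallness in $H^2$ only, is not needed.

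The tools are classical. The transport estimate is of the type due to Kato and Kato-Ponce \cite{Ka,KP}, and the Galerkin construction follows Temam \cite{Te}. Solving the Monge-Amp\`ere equation by iteration near a constant density is a familiar idea (see for instance \cite{ZPF}), and so is contracting in a low norm on a ball of a high norm \cite{Maj}. The corrector $\Delta p$ is Loeper's. Our contribution is to reduce the theorems to these tools, and we prove every estimate that we use.

Section 2 treats $(EP_\e)$ and Section 3 treats $(EMA_\e)$. The complementary results of \cite{Lo}, on non-prepared data and on the distance between the two systems, follow from the same estimate and are included.

\subsection{Notation}
We work on $\Td=\Rd/\Zd$, $d\ge2$, and fix a real number $s>d/2+1$. Frequencies belong to $2\pi\Zd$, and $\Lambda^m$ is the Fourier multiplier $|k|^m$. We use the Hilbert norm
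\[
\|f\|_{H^m}^2=|\hat f(0)|^2+\sum_{k\ne0}|k|^{2m}|\hat f(k)|^2 .
\]
The subspace of functions with zero mean is $H^m_0$, and $\Delta^{-1}$ acts on this subspace. For $m>d/2$, $H^m$ is an algebra and embeds in $C^0$. All densities have mass $1$.

\section{The Euler-Poisson system}

\subsection{Result}

\begin{theo}\label{thep}
Let $0<T<\infty$, and let $(\bar v,p)$ solve $(E)$ with $\bar v\in\Linf([0,T],H^{s+1})$. Let $(v_0^\e,\rho_0^\e)$ be initial data such that
\[
\big(\e^{-1}(v_0^\e-\bar v(0)),\ \e^{-2}(\rho_0^\e-1)\big)\quad\text{is bounded in }H^s\times H^{s-1}.
\]
Then, for $\e$ small enough, $(EP_\e)$ has a solution $(v^\e,\rho^\e)$ on $[0,T]$ with these data, and
\begin{equation}\label{rate}
\e^{-1}\|v^\e(t)-\bar v(t)\|_{H^s}+\e^{-2}\|\rho^\e(t)-1\|_{H^{s-1}}\le C,\qquad t\in[0,T],
\end{equation}
with $C$ independent of $\e$. If $\bar v\in \Linf_{loc}([0,\infty),H^{s+1})$, the solutions can be taken on intervals $[0,T_\e]$ with $T_\e\to\infty$, and \eqref{rate} holds for each fixed $T$ once $\e$ is small enough.
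\end{theo}

\subsection{Proof of Theorem \ref{thep}}

\subsubsection{Reformulation of the system}
Write $\rho=1+\e r$ and $U=(v,r)$. For $m\ge1$ let
\[
X^m=H^m(\Td,\Rd)\times H_0^{m-1}(\Td),\qquad \|U\|_m^2=\|v\|_{H^m}^2+\|r\|_{H^{m-1}}^2,
\]
with scalar product $\langle\cdot,\cdot\rangle_m$. For $U=(v,r)$ and $U'=(v',r')$ set
\[
LU=(\nabla\Delta^{-1}r,\,-\dv v),\qquad B(U,U')=\big(v\cdot\nabla v',\,\dv(r'v)\big).
\]
The operator $L$ is bounded on each $X^m$, and $(EP_\e)$ is the case $R=0$ of
\begin{equation}\label{sys}
\dt U+B(U,U)=\e^{-1}LU+R(r).
\end{equation}
We keep the term $R$ because it will carry the Monge-Amp\`ere correction.

\begin{lemme}\label{alg}
With constants depending only on $d$, $s$ and $m$:
\begin{enumerate}
\item[(i)] $\langle LU,U\rangle_s=0$;
\item[(ii)] $\|B(U,U')\|_m\le C\|U\|_m\|U'\|_{m+1}$ for $m>d/2$;
\item[(iii)] $|\langle B(U,U'),U'\rangle_s|\le C\|U\|_s\|U'\|_s^2$ for $U\in X^s$ and $U'$ smooth.
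\end{enumerate}
\end{lemme}

\noindent{\bf Proof.} Since $\Delta=-\Lambda^2$, an integration by parts gives
\[
(\nabla\Delta^{-1}r,v)_{H^s}=-(\Delta^{-1}r,\dv v)_{H^s}=(r,\dv v)_{H^{s-1}},
\]
which is (i). Point (ii) is the algebra property of $H^m$.

For (iii), write $\dv(r'v)=v\cdot\nabla r'+r'\dv v$. The last term is controlled in the algebra $H^{s-1}$, so it suffices to prove
\begin{equation}\label{transport}
|(v\cdot\nabla f,f)_{H^m}|\le C\|v\|_{H^s}\|f\|_{H^m}^2,\qquad m\in\{s-1,s\}.
\end{equation}
The zero mode contributes at most $\|v\|_{L^2}\|\nabla f\|_{L^2}\|f\|_{L^2}$. The other modes contribute
\[
-\frac12\int \dv v\,|\Lambda^mf|^2+\int \Gamma\,\Lambda^mf,\qquad \Gamma=\Lambda^m(v\cdot\nabla f)-v\cdot\nabla\Lambda^mf .
\]
As $\|\dv v\|_{\Linf}\le C\|v\|_{H^s}$, only $\Gamma$ remains to be estimated. For nonzero frequencies $j,l$,
\[
|l|\,\big||j+l|^m-|l|^m\big|\le C\big(|j|\,|l|^m+|j|^s|l|^{m+1-s}\big).
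\]
Indeed, if $|j|\le|l|/2$, the mean value theorem gives the first term. If $|j|>|l|/2$, the left side is at most $C|j|^m|l|$, which is bounded by the second term since $m\le s$. Now
\[
\hat\Gamma(k)=i\sum_{j+l=k,\ j,l\neq0}\big(|j+l|^m-|l|^m\big)\,(l\cdot\hat v(j))\,\hat f(l),
\]
so Young's inequality $\ell^1*\ell^2\subset\ell^2$ yields
\[
\|\Gamma\|_{L^2}\le C\|f\|_{H^m}\sum_{j\ne0}|j|\,|\hat v(j)|+C\|v\|_{H^s}\sum_{l\ne0}|l|^{m+1-s}|\hat f(l)|.
\]
Since $\sum_{k\ne0}|k|^{2-2s}<\infty$, the Cauchy-Schwarz inequality bounds this by $C\|v\|_{H^s}\|f\|_{H^m}$. This proves \eqref{transport}. \fin

\subsubsection{Energy estimate}
We show that near an approximate solution of \eqref{sys} there is an exact one. Given $M>0$, we assume that $R$ is defined on the ball $\|r\|_{H^{s-1}}\le2M$ of $H_0^{s-1}$, and that on this ball
\begin{equation}\label{H}
\|R(r)\|_s\le K\|r\|_{H^{s-1}}^2,\qquad R\text{ is Lipschitz from }L^2\text{ to }X^1.
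\end{equation}

\begin{prop}\label{stab}
There is $C=C(d,s,K)$ with the following property. Let $\e>0$ and $U_0\in X^s$. Let $U^a=(v^a,r^a)$ satisfy $\|U^a(t)\|_{s+1}\le M$ on $[0,T]$ and
\[
F:=\dt U^a+B(U^a,U^a)-\e^{-1}LU^a\in\Linf([0,T],X^s).
\]
If
\[
\delta:=e^{CMT}\Big(\|U_0-U^a(0)\|_s+\int_0^T\big(\|F\|_s+C\|r^a\|_{H^{s-1}}^2\big)\,dt\Big)<M,
\]
then \eqref{sys} has a solution on $[0,T]$ with $U(0)=U_0$ and $\|U(t)-U^a(t)\|_s\le\delta$ for all $t\in[0,T]$.
\end{prop}

\noindent{\bf Proof.} By the assumption on $F$, $U^a$ is Lipschitz in time with values in $X^s$. The equation for $W=U-U^a=(w,q)$ is $\dt W=G(t,W)$, where
\[
G(t,W)=\e^{-1}LW-B(U^a+W,W)-B(W,U^a)+R(r^a+q)-F .
\]
If $W$ is smooth and $\|W\|_s\le M$, Lemma \ref{alg} and \eqref{H} give
\begin{equation}\label{energy}
\langle G(t,W),W\rangle_s\le\big(CM\|W\|_s+C\|r^a\|_{H^{s-1}}^2+\|F\|_s\big)\|W\|_s .
\end{equation}
The singular term has disappeared by (i).

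Let $P_n$ be the orthogonal projection on the frequencies $|k|\le n$. In its range, consider the ordinary differential equation
\[
\dt W_n=P_nG(t,W_n),\qquad W_n(0)=P_n(U_0-U^a(0)).
\]
Its right side is bounded, measurable in $t$, and Lipschitz in $W_n$ on the ball $\|W_n\|_s\le M$. By \eqref{energy} and Gronwall's lemma, $\|W_n(t)\|_s\le\delta<M$ as long as $W_n$ stays in this ball. Hence $W_n$ exists on $[0,T]$ and obeys this bound there.

Now let $n\to\infty$ with $\e$ fixed. By (ii), $\dt W_n$ is bounded in $X^{s-1}$. By Ascoli's theorem and interpolation, a subsequence converges in $C([0,T],X^{s'})$ for all $s'<s$, and its limit satisfies $\|W(t)\|_s\le\delta$ for every $t$. Choose $s'>d/2+1$. Then (ii) with $m=s'-1$ and \eqref{H} show that $G(t,W_n)\to G(t,W)$ in $X^1$, uniformly in $t$. Thus $\dt W=G(t,W)$, and $U=U^a+W$ is the required solution. \fin

\subsubsection{Conclusion}\label{concl}
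Put $\sigma=\Delta p=\sum_{i,j}\partial_i\bar v^j\partial_j\bar v^i$. Uniformly on $[0,T]$, the algebra property gives successively
\[
\sigma\in H_0^s,\qquad \dt\bar v=\nabla\Delta^{-1}\sigma-\bar v\cdot\nabla\bar v\in H^s,\qquad \dt\sigma\in H_0^{s-1}.
\]
Take $U^a=(\bar v,\e\sigma)$, which is bounded in $X^{s+1}$ by some $M$ independent of $\e\le1$. Since $\e^{-1}LU^a=(\nabla p,0)$, we have
\[
F=\big(0,\ \e(\dt\sigma+\dv(\sigma\bar v))\big).
\]
So $\|F\|_s$ and $\|r^a\|_{H^{s-1}}$ are $O(\e)$. For $U_0=(v_0^\e,\e^{-1}(\rho_0^\e-1))$, the hypothesis on the data gives $\|U_0-U^a(0)\|_s=O(\e)$. Therefore $\delta=O(\e)$, and for small $\e$ Proposition \ref{stab} provides a solution with
\[
\|v^\e-\bar v\|_{H^s}+\|\e^{-1}(\rho^\e-1)-\e\sigma\|_{H^{s-1}}\le C\e .
\]
This implies \eqref{rate}.

If $\bar v$ is global, apply this result on $[0,1]$, $[1,2]$, and so on: the bound \eqref{rate} at the end of one interval is the hypothesis on the data for the next. We obtain a sequence $\e_n\downarrow0$ such that, for $\e\le\e_n$, the solution reaches time $n$ and satisfies \eqref{rate} on $[0,n]$. It remains to set $T_\e=\max\{n:\e\le\e_n\}$. \fin

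\subsection{Non-prepared initial data}
Let $\Pi=I-\nabla\Delta^{-1}\dv$ be the projection on divergence-free fields.

\begin{theo}\label{thnp}
Let $(v_0^\e,\e^{-1}(\rho_0^\e-1))$ be bounded in $H^s\times H^{s-1}$. There is $T>0$ such that, for small $\e$, $(EP_\e)$ has solutions with these data for which $(v^\e,\e^{-1}(\rho^\e-1))$ is bounded in $\Linf([0,T],H^s\times H^{s-1})$. The potential part $v^\e-\Pi v^\e$ tends weakly to $0$ in $L^2([0,T]\times\Td)$. If $\Pi v_0^\e\rightharpoonup\bar v_0$ in $L^2$, then $\Pi v^\e$ converges in $C([0,T],H^{s'})$, for all $s'<s$, to the solution of $(E)$ with datum $\bar v_0$.
\end{theo}

\noindent{\bf Proof.} For the bound, apply Proposition \ref{stab} with $U^a=0$, $M>2\sup_\e\|U_0^\e\|_s$ and $e^{CMT}=2$. Write $v^\e=\Pi v^\e+\nabla\theta^\e$. Then
\[
\Delta\theta^\e=-\e\big(\dt r^\e+\dv(r^\e v^\e)\big)\to0
\]
in distributions, so the bounded family $\nabla\theta^\e$ tends weakly to $0$.

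As is usual for incompressible limits \cite{LM}, we use that $\Pi$ kills both the force and $\nabla\theta^\e\cdot\nabla\nabla\theta^\e=\frac12\nabla|\nabla\theta^\e|^2$. This gives
\[
\dt\Pi v^\e+\Pi\big(\Pi v^\e\cdot\nabla v^\e+\nabla\theta^\e\cdot\nabla\Pi v^\e\big)=0.
\]
Hence $\dt\Pi v^\e$ is bounded in $H^{s-1}$, and $\Pi v^\e$ is precompact in $C([0,T],H^{s'})$. Along a convergent subsequence, each product above has a uniformly convergent factor and a weakly convergent one. The limit is thus a Lipschitz solution of $(E)$ with datum $\bar v_0$. Such a solution is unique by the $L^2$ energy estimate, so the whole family converges. \fin

\section{The Euler-Monge-Amp\`ere system}

With $\psi=|x|^2/2+\e\phi$, the system $(EMA_\e)$ reads
\[
\dt\rho+\dv(\rho v)=0,\qquad \dt v+v\cdot\nabla v=\e^{-2}(\nabla\psi-x),\qquad\det D^2\psi=\rho.
\]
As in \cite{Lo}, the last equation means that $\psi$ is convex, that $\psi-|x|^2/2$ is periodic, and that
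\begin{equation}\label{weak}
\int_{\Td}f(\nabla\psi)\,\rho\,dx=\int_{\Td}f\,dx\qquad\text{for all }f\in C^0(\Td).
\end{equation}
These conditions determine $\psi$ up to a constant \cite{Co,Mc}. This only serves to make the system well defined, since we shall construct $\psi$ directly.

\subsection{Result}

\begin{theo}\label{thema}
Theorem \ref{thep} holds, with the same hypotheses and conclusions, for $(EMA_\e)$ in place of $(EP_\e)$.
\end{theo}

\subsection{Linearization of the Monge-Amp\`ere operator}

\begin{lemme}\label{ma}
There are $\eta,K>0$, depending only on $d$ and $s$, with the following property. To each $g\in H_0^{s-1}$ with $\|g\|_{H^{s-1}}\le\eta$ one can associate $h[g]\in H_0^{s-1}$ so that $\psi=|x|^2/2+\Delta^{-1}h[g]$ is convex and solves $\det D^2\psi=1+g$, both classically and in the sense of \eqref{weak}. Moreover
\[
\|h[g]-g\|_{H^{s-1}}\le K\|g\|_{H^{s-1}}^2,\qquad \|h[g]-h[g']\|_{L^2}\le2\|g-g'\|_{L^2}.
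\]
\end{lemme}

\noindent{\bf Proof.} Let $\eta\le1/2$, and let $\mathcal B$ be the closed ball of radius $2\eta$ in $H_0^{s-1}$. It is complete for the $L^2$ distance. For $h\in\mathcal B$ set
\[
\psi_h=|x|^2/2+\Delta^{-1}h,\qquad N(h)=\det D^2\psi_h-1-h.
\]
Then $N(h)$ is a polynomial in the functions $\partial_{ij}\Delta^{-1}h$, with no constant or linear term. The multipliers $\partial_{ij}\Delta^{-1}$ are bounded on $L^2$ and on the algebra $H^{s-1}\subset C^0$. Hence, for $h,h'\in\mathcal B$,
\begin{gather*}
\|D^2\psi_h-I\|_{\Linf}\le C\eta,\qquad \|N(h)\|_{H^{s-1}}\le C\|h\|_{H^{s-1}}^2,\\
\|N(h)-N(h')\|_{L^2}\le C\eta\|h-h'\|_{L^2}.
\end{gather*}
Fix $\eta$ so that $4C\eta\le1$. Then $\psi_h$ is $C^2$ and uniformly convex, so $\nabla\psi_h$ is a diffeomorphism of $\Rd$. It commutes with integer translations, and therefore induces a diffeomorphism of $\Td$. By change of variables, \eqref{weak} holds for $\psi_h$ with $\rho=\det D^2\psi_h$. Taking $f=1$ shows that $N(h)$ has zero mean.

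Since $\|N(h)\|_{H^{s-1}}\le\frac12\|h\|_{H^{s-1}}$, the map $h\mapsto g-N(h)$ sends $\mathcal B$ into itself. It is a $\frac12$-contraction for the $L^2$ distance. Its fixed point $h=h[g]$ satisfies $\det D^2\psi_h=1+g$, and the contraction property gives the $L^2$ estimate. Finally $\|h\|_{H^{s-1}}\le2\|g\|_{H^{s-1}}$, whence
\[
\|h-g\|_{H^{s-1}}=\|N(h)\|_{H^{s-1}}\le4C\|g\|_{H^{s-1}}^2 .
\]
\fin

\subsection{Proof of the convergence}

\paragraph*{Convergence to Euler}
Let $\rho=1+\e r$ with $\|r\|_{H^{s-1}}\le2M$ and $2M\e\le\eta$. By Lemma \ref{ma} the force is $\e^{-2}\nabla\Delta^{-1}h[\e r]$. Thus $(EMA_\e)$ is the system \eqref{sys} with
\[
R(r)=\big(\e^{-2}\nabla\Delta^{-1}(h[\e r]-\e r),\ 0\big).
\]
The operator $\nabla\Delta^{-1}$ maps $H_0^{m-1}$ isometrically into $H^m$. So the two estimates of Lemma \ref{ma} give \eqref{H}, with $K$ independent of $\e$ and $M$. (The Lipschitz constant of $R$ is at most $3/\e$, but it does not enter $\delta$.) Section \ref{concl} relies only on Proposition \ref{stab}, so it applies unchanged and proves Theorem \ref{thema}. \fin

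\paragraph*{Higher order approximation}
Taking a solution of $(EP_\e)$ as the approximate solution, we recover the comparison of the two systems in \cite[Theorem 3.9]{Lo}.

\begin{theo}
Let $(v_{ep}^\e,\rho_{ep}^\e)$ solve $(EP_\e)$, with $(v_{ep}^\e,\e^{-2}(\rho_{ep}^\e-1))$ bounded in $\Linf([0,T],H^{s+1}\times H^s)$; Theorem \ref{thep} at order $s+1$ provides such solutions. Suppose that
\[
\big(\e^{-2}(v^\e-v_{ep}^\e),\ \e^{-3}(\rho^\e-\rho_{ep}^\e)\big)
\]
is bounded in $H^s\times H^{s-1}$ at $t=0$. Then, for small $\e$, $(EMA_\e)$ has a solution $(v^\e,\rho^\e)$ on $[0,T]$ with these initial values, for which this pair is bounded in $\Linf([0,T],H^s\times H^{s-1})$.
\end{theo}

\noindent{\bf Proof.} Use Proposition \ref{stab} with $U^a=(v_{ep}^\e,\e^{-1}(\rho_{ep}^\e-1))$. Here $F=0$, while $\|r^a\|_{H^{s-1}}^2$ and $\|U_0-U^a(0)\|_s$ are $O(\e^2)$. Hence $\delta=O(\e^2)$. \fin

\subsection{Non-prepared initial data}

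\begin{theo}
Theorem \ref{thnp} remains true for $(EMA_\e)$.
\end{theo}

\noindent{\bf Proof.} Its proof uses only Proposition \ref{stab}, the continuity equation, and the fact that the force is the gradient of a periodic function. All three hold for $(EMA_\e)$ when $\e$ is small. \fin

\end{document}
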